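\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\begin{document}

\begin{center}
\Large Sharp exponents in the Hardy--Littlewood majorant problem
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $B_p(N)$ be the least constant such that
\[ \Big\Vert \sum_{n\in\Lambda} a_n e(n\theta)\Big\Vert_p \;\le\; B_p(N)\,\Big\Vert \sum_{n\in\Lambda} e(n\theta)\Big\Vert_p \]
whenever $\Lambda\subseteq\{1,\dots,N\}$ and $|a_n|\le 1$. Green and Ruzsa proved that $N^{c}\ll B_3(N)\ll N^{1/18}$ for a very small $c>0$. We show that $B_3(N)\asymp N^{1/18}$. More generally, their upper bound for $2<p<4$ is sharp up to a constant when $3\le p<4$, and is too large by a power of $N$ when $2<p<3$. We also find the order of $B_p(N)$ for every odd integer $p\ge 3$, and its exponent to within a factor of two for every $p>2$.
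\end{abstract}

\head{1. Introduction.} Write $e(\theta)=e^{2\pi i\theta}$. For $p\ge 2$ put
\[ B_p(N) \;=\; \sup\; \Big\Vert \sum_{n\in\Lambda} a_n e(n\theta)\Big\Vert_p \Big/ \Big\Vert \sum_{n\in\Lambda} e(n\theta)\Big\Vert_p , \]
where the norms are those of $L^p[0,1]$ and the supremum is over non-empty sets $\Lambda\subseteq\{1,\dots,N\}$ and coefficients with $|a_n|\le 1$. Parseval's identity gives $B_p(N)=1$ when $p$ is an even integer. We are concerned with the growth of $B_p(N)$ for the remaining exponents $p>2$, and throughout we write
\[ p=2m+s, \qquad m\ge 1 \mbox{ an integer},\quad 0<s<2. \]
Implied constants may depend on $p$.

We begin with what is known. Hardy and Littlewood \cite{HL} found that $B_3(N)$ can exceed $1$. Boas \cite{Boas} extended this to all $p$ that are not even integers, Bachelis \cite{Bach} proved that $B_p(N)$ is unbounded, and Mockenhaupt \cite{Mock} obtained a lower bound $\exp(c\log N/\log\log N)$. A bound $B_p(N)\ll_\epsilon N^{\epsilon}$ would have implied the restriction and Kakeya conjectures. It was disproved by Green and Ruzsa \cite{GR}, who showed that $B_3(N)\gg N^c$ for some $c>0$, and independently by Mockenhaupt and Schlag \cite{MS}, who treated all $p>2$ that are not even integers. Both arguments multiply together many copies of a fixed small example. Green and Ruzsa do not compute their exponent, but note that it is very small.

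In the other direction Green and Ruzsa, adapting an interpolation argument from \cite{Mock}, proved that $B_3(N)\ll N^{1/18}$. They gave the exponent $2(1/p-1/4)(1-2/p)$ for general $p\in(2,4)$. Their argument works between any two consecutive even integers (see Proposition \ref{interp}), and yields
\begin{equation}\label{upper} B_p(N)\;\ll\; N^{\eta(p)}, \qquad \eta(p)=\frac{s(2-s)}{2p^2}. \end{equation}
Later work has dealt with particular sets, such as the primes \cite{Green} and various sparse arithmetic sets \cite{KMT}, and with the question of when the constant is exactly $1$ \cite{GGPRY,Pan}. We know of no improvement to these bounds for the exponent of $B_p(N)$ itself. The natural question is the following.

\begin{problem}\label{prob} Is the exponent $\eta(p)$ in \eqref{upper} best possible? \end{problem}

Our main theorem says that in the case $p=3$, and in many others, it is.

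\begin{theorem}\label{main} Suppose that $3\le p<4$, or that $p\ge 3$ is an odd integer. Then $B_p(N)\asymp N^{\eta(p)}$. In particular $B_3(N)\asymp N^{1/18}$. \end{theorem}

Below $3$ the answer changes. Together with Theorem \ref{main}, the next result settles Problem \ref{prob} in the whole range $2<p<4$ considered in \cite{GR}.

\begin{theorem}\label{below} If $2<p<3$ then $B_p(N)\ll N^{\eta(p)-(p-2)^2(3-p)^2/(6p^2)}$. \end{theorem}

We do not determine the exponent when $2<p<3$, or when $p>4$ is not an integer. In these cases we have the following lower bound, whose exponent is always more than $\eta(p)/2$.

\begin{theorem}\label{all} For every $p>2$ that is not an even integer,
\[ B_p(N)\;\gg\; N^{\min(s,\,2-s)/(2p^2)}. \]
\end{theorem}

Our examples are cones over finite fields, with coefficients $\pm1$ given by the Legendre symbol. For the cone in $\F_q^3$ the underlying Gauss sum calculation is due to Mockenhaupt and Tao \cite[\S7]{MT}. They used the points of a cone at which one coordinate is a square to show that it satisfies no restriction estimate with exponent below $4$. As far as we know, the consequence for $B_p(N)$ has not been drawn before. We describe the examples in \S2 and prove Theorems \ref{main} and \ref{all} in \S3, assuming \eqref{upper}. The upper bounds are proved in \S4.

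\head{2. Three constructions.} It is convenient to work in a group
\[ G=\Z/M_1\Z\times\dots\times\Z/M_d\Z. \]
For $x,\xi\in G$ write $\xi\cdot x=\sum_i \xi_ix_i/M_i$. Given a non-empty set $\Lambda\subseteq G$ and coefficients with $|a_x|\le 1$, put
\[ F(\xi)=\sum_{x\in\Lambda}e(\xi\cdot x),\qquad f(\xi)=\sum_{x\in\Lambda}a_xe(\xi\cdot x). \]
Let $B_p(G)$ be the supremum of $\big(\sum_\xi|f(\xi)|^p/\sum_\xi|F(\xi)|^p\big)^{1/p}$ over all such choices. We shall see that $B_p(G)$ is comparable to $B_p(|G|)$ as long as $d$ is bounded.

Let $q$ be a large prime, let $\F_q=\Z/q\Z$, and let $\chi$ be the Legendre symbol modulo $q$, with $\chi(0)=0$.

\emph{Construction I.} Take $G=\F_q^{2m+1}$, with coordinates $x_0,\dots,x_{2m}$. Our set is the cone
\[ \Gamma=\big\{(t,tu,tu^2,\dots,tu^{2m}) : t\in\F_q\setminus\{0\},\ u\in\F_q\big\}, \]
and the coefficient at the point with parameters $t,u$ is $\chi(t)$. Write $F_0$ and $f_0$ for the resulting sums. The point of this choice is that $F_0$ has square-root cancellation at every $\xi\ne0$, while $f_0$ is much larger whenever the polynomial with coefficients $\xi$ is a square. This example is optimal for $p=2m+1$. The other two are obtained from it by making one coordinate smaller.

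\emph{Construction II}, for $3\le p<4$. Here $m=1$, and we confine $t$ to an interval. Let
\[ X=\big\lfloor \tfrac12 q^{(4-p)/(p-2)}\big\rfloor, \]
so that $X\le q/2$. In $G=\Z/X\Z\times\F_q^2$ take
\[ \Lambda=\big\{(j,tu,tu^2) : 1\le j\le X,\ t=h+j,\ u\in\F_q\big\}, \]
again with coefficients $\chi(t)$. The shift $h\in\F_q$ is supplied by Lemma \ref{flat} below, and is such that $t$ is never zero.

\emph{Construction III}, for $0<s<1$. Here we round off the last coordinate. Let $Y=\lfloor q^s\rfloor$ and $G=\F_q^{2m}\times\Z/Y\Z$. Choose independent random variables $\omega_x$, $x\in\Gamma$, each uniform on $[0,1)$. Regarding $x_{2m}$ as an integer in $[0,q)$, put
\[ y(x)=\lfloor Yx_{2m}/q+\omega_x\rfloor \bmod Y, \qquad \Lambda=\big\{(x_0,\dots,x_{2m-1},y(x)) : x\in\Gamma\big\}. \]
These points are distinct, because $x_0$ and $x_1$ determine $x\in\Gamma$. Each keeps its coefficient $\chi(x_0)$.

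\head{3. Verification of the constructions.} We first justify the passage to finite groups. The Marcinkiewicz--Zygmund inequality (\cite[Ch.~X, \S7]{Zyg}; see also \cite[(2)]{MaSe}) states that if $1<p<\infty$, and if the frequencies of a trigonometric polynomial $P$ lie among $M$ consecutive integers, then
\begin{equation}\label{mz} \frac1M\sum_{j=0}^{M-1}|P(\alpha+j/M)|^p\;\asymp\;\int_0^1|P(\theta)|^p\,d\theta \end{equation}
uniformly in $M$ and in $\alpha\in\mathbb{R}$. It is used for a similar purpose in \cite[\S3]{MT}.

\begin{lemma}\label{transfer} For $G$ as in \S2 we have $B_p(G)\asymp B_p(|G|)$, with constants depending only on $p$ and $d$. \end{lemma}

\begin{proof}
Identify $G$ with the box $0\le x_i<M_i$. The map
\[ n(x)=1+x_1+M_1x_2+M_1M_2x_3+\dots+M_1\cdots M_{d-1}x_d \]
is a bijection onto $\{1,\dots,|G|\}$. For arbitrary coefficients $c_x$ let $P(\theta_1,\dots,\theta_d)=\sum_x c_xe(x_1\theta_1+\dots+x_d\theta_d)$. Applying \eqref{mz} in each variable gives
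\[ \frac1{|G|}\sum_{\xi\in G}\Big|\sum_x c_xe(\xi\cdot x)\Big|^p\;\asymp\;\int_{[0,1]^d}|P|^p. \]
On the other hand, the substitution $\theta=(\phi+j)/M_1$ and \eqref{mz} give
\begin{align*}
\int_0^1\Big|\sum_x c_xe(n(x)\theta)\Big|^p d\theta
&=\int_0^1\frac1{M_1}\sum_{j=0}^{M_1-1}\Big|P\Big(\frac{\phi+j}{M_1},\phi,M_2\phi,\dots\Big)\Big|^p d\phi\\
&\asymp\int_0^1\!\!\int_0^1|P(\theta_1,\phi,M_2\phi,\dots)|^p\,d\theta_1\,d\phi .
\end{align*}
Repeating this step for the other variables, we again arrive at $\int_{[0,1]^d}|P|^p$. The lemma follows on taking $c=a1_\Lambda$ and $c=1_\Lambda$.
\end{proof}

In each construction $|G|$ is comparable to a fixed positive power of $q$. By Bertrand's postulate, for any large $N$ we may choose $q$ with $N\ll|G|\le N$. Since $B_p(N)$ is non-decreasing in $N$, a bound $B_p(G)\gg|G|^c$ for all large primes $q$ therefore implies that $B_p(N)\gg N^c$.

We write $\tau=\sum_{t\in\F_q}\chi(t)e(t/q)$ for the Gauss sum. Recall that $|\tau|=q^{1/2}$, that $\sum_t\chi(t)e(ct/q)=\tau\chi(c)$ for all $c$, and that $\sum_u e(cu^2/q)=\tau\chi(c)$ for $c\ne0$.

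\emph{Construction I.} To $\xi\in\F_q^{2m+1}$ attach the polynomial $P_\xi(u)=\sum_{i=0}^{2m}\xi_iu^i$, and let $Z(\xi)$ be the number of $u\in\F_q$ with $P_\xi(u)=0$. Summing first over $t$, we find
\[ F_0(\xi)=q\,(Z(\xi)-1),\qquad f_0(\xi)=\tau\sum_{u\in\F_q}\chi(P_\xi(u)). \]
Hence
\begin{equation}\label{F0} F_0(0)\le q^2,\qquad |F_0(\xi)|\le 2mq\quad(\xi\ne0). \end{equation}
Also $|f_0(\xi)|\le q^{3/2}$ for all $\xi$, and
\begin{equation}\label{f0} |f_0(\xi)|\ge q^{1/2}(q-m)\quad\mbox{if $P_\xi=cR^2$}, \end{equation}
where $c\ne0$ and $R$ is monic of degree $m$. There are $(q-1)q^m$ such $\xi$.

Suppose now that $1\le s<2$, so that $p\ge 2m+1$. Then
\[ \sum_\xi|F_0(\xi)|^p\ll q^{2p}+q^{2m+1+p}\ll q^{2p},\qquad \sum_\xi|f_0(\xi)|^p\gg q^{m+1+3p/2}. \]
It follows that
\[ B_p(G)^p\gg q^{m+1-p/2}=q^{(2-s)/2}\ge|G|^{(2-s)/(2p)}. \]
This is Theorem \ref{all} for $s\ge1$. When $s=1$ the lower bound matches \eqref{upper}, and so we have proved Theorem \ref{main} for odd integers $p$.

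\emph{Construction II.} We need an interval on which the Legendre symbol has a flat Fourier transform. Put $S_h(\theta)=\sum_{j=1}^X\chi(h+j)e(j\theta)$.

\begin{lemma}\label{flat} If $1\le X\le q/2$, there is $h\in\F_q$ such that $h+1,\dots,h+X$ are all non-zero and $\Vert S_h\Vert_4^4\le 10X^2$. \end{lemma}

\begin{proof}
Let $\psi_b(t)=\chi(t(t+b))$, and let $J_b$ be the set of integers $j$ for which $j$ and $j+b$ both lie in $[1,X]$. Then
\[ \Vert S_h\Vert_4^4=\sum_{|b|<X}\Big|\sum_{j\in J_b}\psi_b(h+j)\Big|^2. \]
The term $b=0$ is at most $X^2$. For $b\not\equiv0\pmod q$, Weil's bound \cite{Weil} states that $|\sum_t\psi_b(t)e(kt/q)|\le2q^{1/2}$ for every $k$. Thus convolution with $\psi_b$ has norm at most $2q^{1/2}$ on $\ell^2(\F_q)$, and so
\[ \sum_{h\in\F_q}\Big|\sum_{j\in J_b}\psi_b(h+j)\Big|^2\le 4q|J_b|. \]
Since $\sum_b|J_b|=X^2$, we obtain $\sum_h\Vert S_h\Vert_4^4\le5qX^2$. At least $q/2$ values of $h$ make $h+1,\dots,h+X$ non-zero, and one of them has the required property.
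\end{proof}

Fix such an $h$. The choice of $X$ ensures that
\begin{equation}\label{balance} |G|=q^2X\asymp(qX)^{p/2}\asymp q^{p/(p-2)}. \end{equation}
Let $\xi=(\xi_0,\xi_1,\xi_2)\in G$. If $\xi_2=0$ then $F(\xi)=0$ by orthogonality, except that $F(0)=qX$. If $\xi_2\ne0$, put $b=\xi_1^2/(4\xi_2)\in\F_q$. Completing the square gives
\[ \sum_u e\big(t(\xi_1u+\xi_2u^2)/q\big)=\tau\chi(\xi_2)\,\chi(t)\,e(-bt/q). \]
The factor $\chi(t)$ produced here survives in $F$, and is cancelled by the coefficient in $f$. Thus
\[ |F(\xi)|=q^{1/2}|S_h(\theta)|,\qquad |f(\xi)|=q^{1/2}\Big|\sum_{j=1}^Xe(j\theta)\Big|,\qquad\mbox{where }\theta=\frac{\xi_0}X-\frac bq . \]
Sum over $\xi_0$ using \eqref{mz} and the bound $\Vert S_h\Vert_p\le\Vert S_h\Vert_4\ll X^{1/2}$, and then over $\xi_1,\xi_2$. By \eqref{balance} this gives
\[ \sum_\xi|F(\xi)|^p\ll(qX)^p+q^2X(qX)^{p/2}\ll(qX)^p. \]
For each of the $q(q-1)$ pairs $(\xi_1,\xi_2)$ with $\xi_2\ne0$, some $\xi_0$ puts $\theta$ within $1/(2X)$ of an integer, and then $|f(\xi)|\gg q^{1/2}X$. Therefore
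\[ B_p(G)^p\gg\frac{q^2(q^{1/2}X)^p}{(qX)^p}=q^{(4-p)/2}\asymp|G|^{(p-2)(4-p)/(2p)}=|G|^{p\eta(p)}. \]
With \eqref{upper}, this completes the proof of Theorem \ref{main}.\hfill$\Box$

\emph{Construction III.} Now $0<s<1$ and $|G|\asymp q^p$. For $k\in\Z$ let
\[ w(k)=\Big(\frac{\sin(\pi k/Y)}{\pi k/Y}\Big)^2,\qquad w(0)=1. \]
If $j$ is an integer, $z$ is real and $\omega$ is uniform on $[0,1)$, then
\[ \E\,e\Big(\frac{j\lfloor z+\omega\rfloor}{Y}\Big)=\sum_{n\in\Z}e\Big(\frac{jn}Y\Big)\max(0,1-|z-n|)=\sum_{k\equiv j\ (Y)}w(k)\,e\Big(\frac{kz}Y\Big), \]
the last sum being the Fourier series of the middle one. Taking $z=0$ shows that the weights $w(k)$ sum to $1$ on each residue class modulo $Y$. Taking $z=Yx_{2m}/q$ shows that, for $\xi'\in\F_q^{2m}$,
\begin{equation}\label{mean} \E F(\xi',j)=\sum_{k\equiv j\ (Y)}w(k)F_0(\xi',k),\qquad \E f(\xi',j)=\sum_{k\equiv j\ (Y)}w(k)f_0(\xi',k). \end{equation}
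By convexity and \eqref{F0}, and since $Y\le q$,
\[ \sum_{\xi\in G}|\E F(\xi)|^p\le q^{2p}\sum_{l\in\Z}w(lq)+q^{2m}Y(2mq)^p\ll q^{2p}. \]
Next let $1\le j\le Y/4$, so that $w(j)\ge8/\pi^2>4/5$, and let $(\xi',j)$ be the coefficient vector of $jR^2$ with $R$ monic of degree $m$. We apply \eqref{f0} to the term $k=j$ of \eqref{mean}, and the bound $|f_0|\le q^{3/2}$ to the others. For large $q$ this gives $|\E f(\xi',j)|\ge q^{3/2}/2$. Hence
\[ \sum_{\xi\in G}|\E f(\xi)|^p\gg Yq^{m+3p/2}\asymp q^{2p+s/2}. \]
Finally, $F(\xi)-\E F(\xi)$ is a sum of fewer than $q^2$ independent bounded random variables of mean zero. Its $p$th moment is therefore $O(q^p)$, by symmetrisation and Khintchine's inequality, and the same holds for $f$. So there is a choice of the $\omega_x$ for which
\[ \sum_{\xi\in G}\big(|F(\xi)-\E F(\xi)|^p+|f(\xi)-\E f(\xi)|^p\big)\ll|G|q^p\ll q^{2p}. \]
For this choice the triangle inequality gives $\sum|F|^p\ll q^{2p}$ and $\sum|f|^p\gg q^{2p+s/2}$. Thus $B_p(G)^p\gg q^{s/2}\asymp|G|^{s/(2p)}$, and Theorem \ref{all} is proved.\hfill$\Box$

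\head{4. Upper bounds.} By Lemma \ref{transfer} we may work in $G=\Z/N\Z$. In this section $\E$ denotes the average over $G$, and $\wh g(\xi)=\E_x\,g(x)e(-x\xi/N)$. Norms and convolutions of functions on $G$ are taken with respect to this average, and those of Fourier transforms with respect to counting measure. A prime on an exponent denotes the conjugate exponent.

Given $\Lambda$ and $(a_x)$, put $\mu=c1_\Lambda$ and $\nu=ca1_\Lambda$, where $c>0$ is chosen so that $\Vert\wh\mu\Vert_p=1$. Our task is to bound $\Vert\wh\nu\Vert_p$. We have $\Vert\wh\mu\Vert_t\le1$ for all $t\ge p$, and in particular $\E\mu\le1$. By H\"older's inequality,
\[ \Vert\wh\mu\Vert_{2m}^{2m}\le L,\qquad\mbox{where } L=N^{s/p}. \]
The majorant property for even exponents now shows that
\begin{equation}\label{even} \Vert\wh\sigma\Vert_{2m}^{2m}\le L\quad\mbox{and}\quad\Vert\wh\sigma\Vert_{2m+2}\le1\qquad\mbox{whenever }|\sigma|\le\mu. \end{equation}
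From this we recover \eqref{upper}, essentially by the argument of \cite[\S3]{GR}.

\begin{proposition}\label{interp} We have $\Vert\wh\nu\Vert_p^p\le L^{1-s/2}=N^{p\eta(p)}$. \end{proposition}

\begin{proof}
By H\"older's inequality, $\sum|\wh\nu|^p\le\big(\sum|\wh\nu|^{2m}\big)^{1-s/2}\big(\sum|\wh\nu|^{2m+2}\big)^{s/2}$. Now apply \eqref{even}.
\end{proof}

For the rest of the section $2<p<3$, so that $m=1$ and $s=p-2<1$. The extra information available in this range is that a threefold convolution of $\mu$ is bounded. To exploit it we introduce the positive semidefinite form
\[ Q(\phi,\psi)=\sum_\xi|\wh\nu(\xi)|^2\,\wh{\phi\mu}(\xi)\,\overline{\wh{\psi\mu}(\xi)},\qquad\Vert\phi\Vert_Q=Q(\phi,\phi)^{1/2}. \]
Put $r=2/s$, so that $r>2$, and write $\Vert\phi\Vert_{L^t(\mu)}=(\E|\phi|^t\mu)^{1/t}$.

\begin{lemma}\label{form} For all functions $g,\phi$ on $G$,
\begin{align}
\Vert\phi\Vert_Q&\le\Vert\phi\Vert_{L^{r'}(\mu)},\label{Q1}\\
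|Q(g,\phi)|^p&\le L^{s/2}\,\Vert\wh g\Vert_1^s\,\Vert g\Vert_2^2\,\Vert\phi\Vert_\infty^p.\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
We start with the usual Tomas--Stein argument. The inequalities of H\"older and Young give
\[ \Vert g\Vert_{L^2(\mu)}^2\le\Vert\wh\mu\Vert_p\,\big\Vert\wh{|g|^2}\big\Vert_{p'}\le\Vert\wh g\Vert_{(2p)'}^2 \]
for every $g$. By duality $\Vert\wh{\phi\mu}\Vert_{2p}\le\Vert\phi\Vert_{L^2(\mu)}$. Riesz--Thorin interpolation with the trivial bound $\Vert\wh{\phi\mu}\Vert_\infty\le\Vert\phi\Vert_{L^1(\mu)}$ yields $\Vert\wh{\phi\mu}\Vert_{2p/s}\le\Vert\phi\Vert_{L^{r'}(\mu)}$. We apply this to $|\phi|$. Since $1/p+s/(2p)=1/2$,
\[ \Vert\phi\Vert_Q=\Vert\nu*(\phi\mu)\Vert_2\le\Vert\mu*(|\phi|\mu)\Vert_2\le\Vert\wh\mu\Vert_p\,\big\Vert\wh{|\phi|\mu}\big\Vert_{2p/s}\le\Vert\phi\Vert_{L^{r'}(\mu)}, \]
which is \eqref{Q1}.

For \eqref{Q2} we may assume that $|\phi|\le1$. Let $K=\nu*\tilde\nu*(\phi\mu)$, where $\tilde\nu(x)=\overline{\nu(-x)}$. Then $Q(g,\phi)=\E\,g\overline K\mu$. As $p<3$, we have
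\[ |K|\le\mu*\tilde\mu*\mu\le\Vert\wh\mu\Vert_3^3\le1, \]
while \eqref{even} gives $\Vert\wh K\Vert_1\le\Vert\wh\nu\Vert_4^2\,\Vert\wh{\phi\mu}\Vert_2\le L^{1/2}$. So the function $H=g\overline K$ satisfies $\Vert\wh H\Vert_1\le L^{1/2}\Vert\wh g\Vert_1$ and $\Vert\wh H\Vert_2\le\Vert g\Vert_2$. The claim follows from
\[ |\E H\mu|\le\Vert\wh H\Vert_{p'}\le\Vert\wh H\Vert_1^{s/p}\,\Vert\wh H\Vert_2^{2/p}. \]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{below}.} Fix $\beta>0$ for which the set $A=\{\xi:|\wh\nu(\xi)|\ge\beta\}$ is non-empty, and put
\[ W=\beta^p|A|,\qquad\delta=\beta^4|A|. \]
Define $g$ by
\begin{equation}\label{gdef} \wh g(\xi)=\frac1{\beta|A|}\,\frac{\wh\nu(\xi)}{|\wh\nu(\xi)|}\quad(\xi\in A),\qquad\wh g(\xi)=0\quad(\xi\notin A). \end{equation}
Then $\Vert\wh g\Vert_1=1/\beta$ and $\Vert g\Vert_2^2=1/(\beta^2|A|)$, so that $\Vert\wh g\Vert_1^s\Vert g\Vert_2^2=1/W$. Moreover $\E\,\nu\overline g\ge1$, and hence $\Vert g\Vert_{L^2(\mu)}\ge1$. For any $\phi$, Cauchy--Schwarz on the Fourier side gives
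\[ |\E\,\phi\overline g\mu|\le\beta^{-1}\Vert\phi\Vert_Q\Vert g\Vert_2=\delta^{-1/2}\Vert\phi\Vert_Q. \]
We use this twice, first with $\phi=g$ and then with \eqref{Q1} and duality, to get
\[ \Vert g\Vert_Q\ge\delta^{1/2},\qquad\Vert g\Vert_{L^r(\mu)}\le\delta^{-1/2}. \]
Since $r>2$, the second bound allows us to truncate $g$. Define $M$ by $M^{r-2}=2\delta^{-r/2}$, so that $M\asymp\delta^{-1/(2-2s)}$. Write $g=g_1+g_2$, where $g_1=g1_{|g|\le M}$. By \eqref{Q1},
\[ \Vert g_2\Vert_Q\le\Vert g_2\Vert_{L^{r'}(\mu)}\le M^{2-r}\Vert g\Vert_{L^r(\mu)}^{r-1}\le\tfrac12\delta^{1/2}\le\tfrac12\Vert g\Vert_Q. \]
Thus $|Q(g,g_2)|\le\frac12\Vert g\Vert_Q^2$, and \eqref{Q2} shows that
\[ \delta\le\Vert g\Vert_Q^2\le2|Q(g,g_1)|\le2M\,(L^{s/2}/W)^{1/p}. \]
In other words,
\begin{equation}\label{key} W\delta^\lambda\ll L^{s/2},\qquad\mbox{where }\lambda=\frac{(2+s)(3-2s)}{2(1-s)}. \end{equation}
Write $W=\rho L^{1-s/2}$. We have $W=(\beta^2|A|)^{1-s/2}\delta^{s/2}$, and $\beta^2|A|\le L$ by \eqref{even}, so $\rho\le\delta^{s/2}$. Hence \eqref{key} implies that $\rho^{1+2\lambda/s}\ll L^{-(1-s)}$. A calculation gives $1+2\lambda/s=(6-3s^2)/(s(1-s))$, and so
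\[ \beta^p|A|\ll L^{1-s/2-\kappa},\qquad\mbox{where }\kappa=\frac{s(1-s)^2}{6-3s^2}. \]
Now $|\wh\nu|\le1$, and the frequencies with $|\wh\nu|<1/N$ contribute at most $1$ to $\Vert\wh\nu\Vert_p^p$. Summing over dyadic $\beta$, we conclude that $\Vert\wh\nu\Vert_p^p\ll L^{1-s/2-\kappa}\log(2N)$. Since $\kappa>s(1-s)^2/6$ and $L=N^{s/p}$, the theorem follows.\hfill$\Box$

\head{5. Remarks on the remaining exponents.} When $0<s<1$, Theorem \ref{all} is best possible among sets whose exponential sum has no large values away from the origin. Suppose, in the notation of \S4 but for any $m$, that $|\wh\mu(\xi)|\le CN^{-1/p}$ for all $\xi\ne0$. The function \eqref{gdef} then satisfies
\[ 1\le\Vert g\Vert_{L^2(\mu)}^2\le\Vert g\Vert_2^2+CN^{-1/p}\Vert\wh g\Vert_1^2=\frac1{\beta^2|A|}+\frac{CN^{-1/p}}{\beta^2}. \]
So $|A|\le2\beta^{-2}$ as soon as $\beta\ge\beta_0=(2CN^{-1/p})^{1/2}$, and the frequencies with $|\wh\nu|\ge\beta_0$ contribute $O(1)$ to $\Vert\wh\nu\Vert_p^p$. By \eqref{even} the others contribute at most $\beta_0^sL\ll_C N^{s/(2p)}$. Thus $\Vert\wh\nu\Vert_p\ll_C N^{s/(2p^2)}$. We do not know how far this bound can be exceeded by general sets. For $2<p<3$ this is the gap between Theorems \ref{below} and \ref{all}.

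When $1<s<2$ and $m\ge2$, Problem \ref{prob} remains open. Construction II relied on the exact evaluation of the sum over $u$, which is a Gauss sum only when $m=1$. It would be interesting to know whether some other set shows that $B_p(N)\asymp N^{\eta(p)}$ throughout the range $5<p<6$.

\end{document}
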